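\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nc}{\mathcal N}
\newcommand{\uu}{\mathsf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}}

\begin{document}

\title[Open boundary conditions for hydrostatic Euler equations]{Open Boundary Conditions for the Hydrostatic Euler Equations under the Local Rayleigh Condition}
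\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regional models of the ocean and the atmosphere solve hydrostatic equations in a domain whose lateral boundary is crossed by the flow. Which boundary conditions make the inviscid problem well posed has been asked since the work of Oliger and Sundstr\"om. In finite regularity, answers were known for linearized or depth-averaged models. We answer the question for the nonlinear two-dimensional equations, either with a rigid lid or with a free surface and any number of density layers, for flows that satisfy a local Rayleigh condition and are noncritical and unidirectional at the two ends. We prove local existence and uniqueness of Sobolev solutions under explicit determinant conditions, which can always be met. For the rigid lid we also justify the hydrostatic limit of the Euler equations with inflow and outflow, at the sharp rate, and identify the nonlocal boundary condition that this limit selects.
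\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the two-dimensional hydrostatic Euler equations for $N$ superposed layers of constant density:
\begin{subequations}\label{sys}
\begin{align}
&\p_t u_j+u_j\p_xu_j+w_j\p_zu_j+\p_x(GH)_j=0,\label{mom}\\
&\p_xu_j+\p_zw_j=0,\qquad w_j|_{z=0}=0,\\
&\p_tH_j+\p_xq_j=0,\qquad q_j:=\int_0^{H_j}u_j\,dz .
\end{align}
\end{subequations}
Here $1\le j\le N$, $0<x<L$ and $0<z<H_j(t,x)$. The unknowns are the horizontal velocity $u_j$ and the thickness $H_j$ of each layer, and $G$ is a constant symmetric positive definite matrix. For layers of densities $\rho_1>\dots>\rho_N$ between a flat bottom and a free surface, $z$ is the mass per unit area between a point and the bottom of its layer, and $G_{jk}=g/\max(\rho_j,\rho_k)$. The case $N=1$ is Benney's system \cite{Ben}. We also treat one layer under a rigid lid, in $\D:=(0,L)\times(0,1)$:
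\begin{equation}\label{lid}
\p_tu+u\p_xu+w\p_zu+\p_xp=0,\quad \p_zp=0,\quad \p_xu+\p_zw=0,\quad w|_{z=0,1}=0 .
\end{equation}

The ends $x=0$ and $x=L$ are open, in the sense that fluid crosses them. The problem, which goes back to Oliger and Sundstr\"om \cite{OS}, is to find conditions at the ends under which the nonlinear equations are well posed. Some stability hypothesis is needed even without boundaries \cite{Ren,HKN}. Put
\[
I_j(\lambda):=\int_0^{H_j}\frac{dz}{(u_j-\lambda)^2},\qquad \Lambda(\lambda):=\diag(I_j(\lambda))-G^{-1}.
\]
The \emph{local Rayleigh condition} holds at a point $x$ if, for some $c\in\R$,
\begin{equation}\label{ray}
(u_j-c)\,\p_{zz}u_j>0\ \text{ on }[0,H_j]\text{ for all }j,\qquad G-\diag\big(1/I_j(c)\big)>0 .
\end{equation}
For \eqref{lid} the matrix inequality is dropped. For one layer, with either upper boundary, \eqref{ray} is just $\p_{zz}u\ne0$ (Example \ref{ex:one}).

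The flow is a \emph{noncritical through-flow} at $x$ if all $u_j>0$ there and $\det\Lambda(0)\ne0$. We then let $n$ be the number of positive eigenvalues of $\Lambda(0)$; it counts the waves that travel upstream. For \eqref{lid} we only ask that $u>0$, and set $n=0$. Let $n_0$ and $n_L$ be the values of $n$ for the initial data at the two ends. Writing $\hat u_j(t,x,\sigma):=u_j(t,x,\sigma H_j)$ for $0\le\sigma\le1$, we impose
\begin{equation}\label{bc}
(\hat u,H)(t,0)-(\hat u^{\rm in},H^{\rm in})(t)\in K,\qquad M\,(q,H)(t,L)=m(t).
\end{equation}
Here $K$ is an $n_0$-dimensional subspace of $(C^\infty[0,1]\times\R)^N$ and $M$ is an $n_L\times2N$ matrix. Thus all but $n_0$ degrees of freedom are given upstream, and $n_L$ depth-integrated quantities are given downstream.

\medskip
{\noindent\bf Main Results.} In the first theorem, admissibility means that two explicit determinants are nonzero (Definition \ref{def:adm}). Compatibility refers to the usual conditions at $t=0$ (Definition \ref{def:comp}).

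\begin{theorem}\label{thm:wp}
Let $s\ge5$ be an integer. Assume that the initial data satisfy \eqref{ray} at every $x\in[0,L]$ and are a noncritical through-flow at $x=0$ and $x=L$. Then admissible pairs $(K,M)$ exist. For each such pair, and for data compatible of order $s$, there are $T>0$ and a solution of \eqref{sys}, \eqref{bc} with
\[
\hat u,\ \p_\sigma\hat u\in H^s((0,T)\times\D),\qquad H\in H^s((0,T)\times(0,L)).
\]
This solution is unique among $C^3$ solutions and depends continuously on the data. The same holds for \eqref{lid}, with $u$ prescribed at $x=0$ and no condition at $x=L$.
\end{theorem}

Recirculation and critical flow are allowed in the interior, and $n_0$ may differ from $n_L$. For one layer with a free surface, the theorem justifies the rule of open-channel hydraulics for sheared flows. In subcritical flow one prescribes the velocity profile upstream and the depth downstream. In supercritical flow one prescribes both upstream.

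The second theorem determines the boundary condition that \eqref{lid} inherits from the Euler equations in a channel of aspect ratio $\eps\in(0,1]$. Let $\nabla_\eps=(\eps\p_x,\p_z)$, $\Delta_\eps=\eps^2\p_{xx}+\p_{zz}$ and $\{a,b\}=\p_za\,\p_xb-\p_xa\,\p_zb$. With velocity $(\p_z\psi^\eps,-\p_x\psi^\eps)$, Yudovich's inflow--outflow problem \cite{Yud} is
\begin{equation}\label{euler}
\begin{gathered}
\p_t\omega^\eps+\{\psi^\eps,\omega^\eps\}=0,\qquad \Delta_\eps\psi^\eps=\omega^\eps,\qquad \omega^\eps|_{x=0}=\omega^-,\\
\psi^\eps|_{z=0}=0,\quad \psi^\eps|_{z=1}=Q(t),\quad \psi^\eps|_{x=0}=\Psi^-,\quad \psi^\eps|_{x=L}=\Psi^+ .
\end{gathered}
\end{equation}
The data $\omega^-(t,z)$ and $\Psi^\pm(t,z)$ are smooth and independent of $\eps$, with $\p_z\Psi^\pm>0$, $\Psi^\pm|_{z=0}=0$ and $\Psi^\pm|_{z=1}=Q$. Define $F^-(t,\cdot)$ on $[0,Q(t)]$ by $F^-(t,\Psi^-)=\omega^-$. The limiting condition is the two-point problem
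\begin{equation}\label{eff}
\p_{zz}\psi=F^-(t,\psi),\qquad \psi|_{z=0}=0,\quad\psi|_{z=1}=Q(t),\qquad\text{at }x=0 .
\end{equation}

\begin{theorem}\label{thm:lim}
Let $u=\p_z\psi$ solve \eqref{lid} on $[0,T]$, with $\psi|_{z=0}=0$ and $\psi,\ \omega:=\p_zu\in C^3([0,T]\times\overline\D)$. Assume \eqref{eff}, that $\p_z\omega\neq0$ everywhere, and that
\begin{equation}\label{arn}
u>0\quad\text{and}\quad \p_z\omega/u>-\pi^2\qquad\text{at }x=0,L .
\end{equation}
Then every weak solution of \eqref{euler} with $\|\omega^\eps(0)\|_{L^\infty}\le A$ satisfies
\[
\sup_{[0,T]}\Big(\|\omega^\eps-\omega\|_{L^2}+\|\nabla_\eps(\psi^\eps-\psi)\|_{L^2}\Big)\le C\Big(\sqrt\eps+\|\omega^\eps(0)-\omega(0)\|_{L^2}\Big),
\]
with $C$ independent of $\eps$. The rate $\sqrt\eps$ is sharp unless $\psi$ coincides with $\Psi^\pm$ at both ends.
\end{theorem}

The second inequality in \eqref{arn} is automatic for convex profiles, and no smallness is required. An increasing solution of \eqref{eff} is an inflow profile to which Theorem \ref{thm:wp} applies, given compatible initial data. The limit forgets $\Psi^+$ except for the flux $Q$. It also loses the pointwise condition $\omega|_{x=0}=\omega^-$. Indeed, if $\p_z\omega\ne0$, that condition and \eqref{eff} together force $\psi|_{x=0}=\Psi^-$, hence $\omega^-=\p_{zz}\Psi^-$.

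\medskip
{\noindent\bf Related literature.} Oliger and Sundstr\"om \cite{OS} observed that the number of incoming characteristics of the linearized hydrostatic equations depends on the vertical mode, so that pointwise boundary conditions fail in general; see also \cite{TT}. Rousseau, Temam and Tribbia \cite{RTT1,RTT2} introduced mode-by-mode conditions and proved well-posedness for the equations linearized at a uniform flow, leaving the nonlinear problem open. Nonlinear results are available for shallow water models, which have no vertical shear; see for instance \cite{PT}. Kukavica, Temam, Vicol and Ziane \cite{KTVZ} solved the nonlinear hydrostatic equations in a bounded domain for analytic data, prescribing only the depth-integrated normal velocity. Analytic theories do not reveal how many conditions are needed in finite regularity, as Kukavica, O\.za\'nski and Xu \cite{KOX} showed for the Euler equations.

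In a periodic channel, well-posedness of \eqref{lid} and the hydrostatic limit under the local Rayleigh condition are due to Brenier \cite{Br1,Br2}, Grenier \cite{Gre}, and Masmoudi and Wong \cite{MW}. Hu and Lin \cite{HL} carried the weighted energy of \cite{MW} over to stochastic forcing. For one layer with a free surface, the wave speeds were found by Burns \cite{Bur}, and Teshukov \cite{Tes} developed a theory of characteristics and Riemann invariants. For continuous stratification without lateral boundaries, see \cite{BD,BCE}.

\medskip
{\noindent\bf Main contribution.}
1. To our knowledge, Theorem \ref{thm:wp} is the first well-posedness result in finite regularity for the nonlinear inviscid hydrostatic equations with vertical shear and open boundaries. It covers the coexistence of upstream waves with infinitely many downstream modes, which is the difficulty identified in \cite{OS}.

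2. We start from the idea on which \cite{HL} rests. The top derivative of the vorticity is weighted by $1/\p_{zz}u$, so that the term which loses a derivative becomes an exact $x$-derivative, and the approximation scheme is chosen to keep both this cancellation and the Rayleigh condition. In a periodic channel the exact derivative integrates to zero. With open ends it leaves a boundary flux, from which we read off the boundary conditions. The horizontal viscosity of \cite{HL} would need extra boundary conditions, so we use implicit time differences instead.

3. Theorem \ref{thm:lim} appears to be the first inviscid hydrostatic limit with inflow and outflow. We absorb the end layers, which have amplitude of order one, into a reference flow defined by a semilinear elliptic problem.

4. Several tools are borrowed. Our quadratic form is of Arnold's energy--Casimir type \cite{Arn}; see \cite{Rip} for layered flows and \cite{MY} for open flows. The semi-Lagrangian coordinates come from \cite{Zak,Br1} and the relative entropy from \cite{Br2}. Weighting incoming and outgoing waves differently is standard for hyperbolic systems \cite{BS}.

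Figure \ref{fig} shows how the sections depend on each other.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
\boxed{\text{Weighted energy, \S2}}&\to&\boxed{\text{Uniform estimates, \S4}}&\to&\boxed{\text{Uniqueness, \S5}}\\[2pt]
&&&&\downarrow\\[2pt]
\boxed{\text{Definitions, \S3}}&\to&\boxed{\text{Theorem \ref{thm:lim}, \S7}}&\leftarrow&\boxed{\text{Theorem \ref{thm:wp}, \S6}}
\end{array}
\]
\caption{Plan of the paper.}\label{fig}
\end{figure}

\section{Preliminaries}

We write $a\lesssim b$ for $a\le Cb$, where $C$ is independent of the small parameters $\delta$, $T$ and $\eps$. The index $j$ is omitted in formulas that hold layer by layer. A quadratic form and its polar form are denoted by the same letter.

\subsection{The frozen operator}
Fix $(t,x)$ and a profile $(u,H)$ with $u\in C^2$. A prime denotes $\p_z$, and a subscript $*$ denotes the value at $z=H$. A perturbation of the profile is a vector $e=(v,h)$ in $\mathcal E:=\prod_j(H^1(0,H_j)\times\R)$. We attach to it
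\[
\varphi=\int_0^zv,\qquad\theta=v',\qquad y=\varphi_*+u_*h,
\]
so that $y$ is the perturbation of $q$. Freezing the coefficients in \eqref{sys} gives $\p_te+\Ab\p_xe=0$, where
\begin{equation}\label{A}
\Ab e=(uv-u'\varphi+Gh,\ y).
\end{equation}
Under a rigid lid $h=y=0$. The operator is then $\Ab_0v=uv-u'\varphi+\text{const}$, acting on functions of mean zero. In both cases $\theta$ is mapped to $u\theta-u''\varphi$.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:S}
Assume \eqref{ray} and let $a=u-c$. The form
\[
S(e):=\sum_j\Big[\int_0^{H}\Big(\frac{a}{u''}\,\theta^2+v^2\Big)dz+a_*\big(2v_*h+u'_*h^2\big)\Big]+h\cdot Gh
\]
is equivalent to $\|e\|_{\mathcal E}^2$, and $\Ab$ is self-adjoint for $S$. The same holds for $\Ab_0$ and the restriction $S_0$ of $S$ to $\{h=y=0\}$, without the matrix inequality in \eqref{ray}.
\end{lemma}

\begin{proof}
Let $P(e)=\sum_j[\int\theta^2/u''+2v_*h+u'_*h^2]$. Since $-\int\varphi\tilde\theta=\int v\tilde v-\varphi_*\tilde v_*$, formula \eqref{A} gives
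\[
P(\Ab e,\tilde e)=\sum_j\Big[\int\Big(\frac{u}{u''}\theta\tilde\theta+v\tilde v\Big)dz+u_*\big(v_*\tilde h+\tilde v_*h+u_*'h\tilde h\big)\Big]+\tilde h\cdot Gh .
\]
This is symmetric in $(e,\tilde e)$, which is the Rayleigh cancellation. Thus $\Ab$ is symmetric for $P$, and hence for $S=P((\Ab-c)\cdot,\cdot)$. The computation for $\Ab_0$ is the same, with no boundary terms.

To prove coercivity, set $\varphi_0=-\frac{h}{I(c)}\,a\int_0^za^{-2}$. Then
\[
\varphi_0''=\frac{u''}{a}\varphi_0,\quad\varphi_0(0)=0,\quad\varphi_0(H)=-a_*h,\quad\varphi_0'(H)=-h\Big(u'_*+\frac1{a_*I(c)}\Big).
\]
Expanding the squares below and using $\varphi_0\theta+\varphi_0'v=(\varphi_0v)'$ and $\varphi_0\varphi_0''+\varphi_0'^2=(\varphi_0\varphi_0')'$, we find
\[
S(e)=\sum_j\int\Big(\frac a{u''}(\theta-\varphi_0'')^2+(v-\varphi_0')^2\Big)dz+h\cdot\big(G-\diag(1/I_j(c))\big)h .
\]
By \eqref{ray} this controls $|h|^2$, and then $\|v\|_{H^1}^2$. The upper bound is clear.
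\end{proof}

\begin{lemma}\label{lem:spec}
Assume \eqref{ray} and that the profile is a noncritical through-flow.
\begin{enumerate}
\item The spectrum of $\Ab_0$ lies in $(0,\infty)$.
\item $\Ab$ is invertible and its negative spectral subspace $E_-$ has dimension $n$. The negative eigenvalues are the roots $\lambda<0$ of $\det\Lambda(\lambda)=0$. Each $\mu\in\ker\Lambda(\lambda)$ gives an eigenvector with $(y,h)=(\lambda G^{-1}\mu,G^{-1}\mu)$, and a left eigenvector
\[
\ell(e)=\sum_j\mu_j\Big(\frac{h_j}{u_{j*}-\lambda}-\int_0^{H_j}\frac{v_j\,dz}{(u_j-\lambda)^2}\Big).
\]
\item The map $e\mapsto(y,h)$ is injective on $E_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\le0$, both $\Ab-\lambda$ and $\Ab_0-\lambda$ are compact perturbations of invertible operators, because $u-\lambda>0$. So only eigenvalues can occur. The equation $(u-\lambda)v-u'\varphi=-\mu$, with $\mu$ constant and $\varphi(0)=0$, has the unique solution $\varphi=-\mu(u-\lambda)\int_0^z(u-\lambda)^{-2}$. For $\Ab_0$ the condition $\varphi_*=0$ gives $\mu=0$. This proves (1).

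For $\Ab$ we have $\mu=Gh$. The equation $y=\lambda h$ becomes $h_j=I_j(\lambda)\mu_j$, that is, $\Lambda(\lambda)\mu=0$. The eigenvalues of $\Lambda(\lambda)$ are continuous and strictly increasing on $(-\infty,0]$, and they are negative near $-\infty$. Exactly $n$ of them vanish somewhere in $(-\infty,0)$, and none vanishes at $0$. Moreover
\[
\int_0^H\frac{(u-\lambda)v-u'\varphi}{(u-\lambda)^{2}}\,dz=\frac{\varphi_*}{u_*-\lambda},
\]
so $\ell((\Ab-\lambda)e)=-Gh\cdot\Lambda(\lambda)\mu=0$. This proves (2).

If $y=h=0$, then $\Ab e$ differs from $(\Ab_0v,0)$ by a constant velocity in each layer, and $v$ has mean zero. Hence $S(\Ab e,e)=S_0(\Ab_0v,v)\ge0$, by (1) applied in each layer. Since $S(\Ab e,e)<0$ on $E_-\setminus\{0\}$, we obtain (3).
\end{proof}

\subsection{Assumption and examples of boundary conditions}
A perturbation $(k,h)$ of $(\hat u,H)$ corresponds to $e=(k(z/H)-zu'h/H,\,h)\in\mathcal E$, and we identify the two. An integration by parts gives
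\[
\ell(k,h)=\sum_j\mu_j\int_0^1\Big(\frac{h_j}{\hat u_j-\lambda}-\frac{H_jk_j}{(\hat u_j-\lambda)^2}\Big)d\sigma .
\]
At each end, and at $t=0$, let $(\lambda_i,\mu^i,\ell_i)_{i\le n}$ be given by Lemma \ref{lem:spec}, where the $\mu^i$ run through a basis of each kernel.

\begin{definition}\label{def:adm}
Let $k^1,\dots,k^{n_0}$ be a basis of $K$. The pair $(K,M)$ is \emph{admissible} if
\[
\det\big(\ell_i(k^l)\big)_{i,l}\ne0\ \text{ at }x=0,\qquad \det\big(M(\lambda_iG^{-1}\mu^i,G^{-1}\mu^i)\big)_i\ne0\ \text{ at }x=L .
\]
An empty determinant equals $1$.
\end{definition}

The $\ell_i$ are linearly independent, and their common kernel is the positive spectral subspace $E_+$. Admissibility therefore says that $K\cap E_+=\{0\}$ at $x=0$, and that $M(y,h)$ is injective on $E_-$ at $x=L$. Such a space $K$ exists because smooth functions are dense, and such a matrix $M$ exists by Lemma \ref{lem:spec}(3).

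\begin{remark}
These conditions are necessary for the frozen problem on a half-line. Suppose that $0\ne e\in K\cap E_+$, and let $\chi$ be smooth and vanish on $(-\infty,0]$. Then $\chi(t-x\Ab^{-1})e$ solves the frozen problem in $x>0$ with zero data. A nonzero $e\in E_-$ annihilated by $M$ gives the same failure of uniqueness in $x<L$.
\end{remark}

\begin{example}\label{ex:one}
Let $N=1$ and $u''>0$. As $c\uparrow\min u$ we have $I(c)\to\infty$, so \eqref{ray} holds. If $u''<0$, let $c\downarrow\max u$. The flow has $n=1$ if $G\int_0^Hu^{-2}dz>1$, and $n=0$ if the reverse inequality holds. When $n=1$, the choices $K=\R(0,1)$ and $M(q,H)=H$ are admissible. They prescribe the velocity upstream and the depth downstream.
\end{example}

\begin{example}
For any $N$, positive profiles that are strictly convex in each layer satisfy \eqref{ray} when $G$ is large, and then $n=N$. Adding a constant to all the $u_j$ preserves \eqref{ray} and lowers $n$, eventually to $0$. A smooth $K$ close to $E_-$ is admissible, and gives a nonlinear version of the inflow conditions of \cite{RTT1}.
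\end{example}

\section{Notion of Solutions}

Solutions of \eqref{sys} and \eqref{lid} are classical, and their regularity is measured in the variables $(t,x,\sigma)$. In \eqref{lid} the pressure is determined up to a function of time.

\begin{definition}\label{def:comp}
The data are \emph{compatible of order $s$} if there is a pair $(\hat u^a,H^a)$ of class $C^{s+2}$, for small $t\ge0$, with the following properties. It takes the initial values, with $H^a>0$, and satisfies \eqref{bc}. Its residual in \eqref{sys} vanishes at $t=0$, together with the first $s-1$ time derivatives of that residual. For \eqref{lid} we require $H^a=1$ and $\p_xq^a=0$, and use the residual of the equation for $\p_zu$.
\end{definition}

For smooth data this holds exactly when the time derivatives of order at most $s$, computed from the equations at $t=0$, satisfy the differentiated boundary conditions. One takes the Taylor polynomial of degree $s$ and corrects it by $O(t^{s+1})$. The distance between two sets of data is measured through $(\hat u^a,H^a)$ in $C^{s+2}$.

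\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{euler} is a function $\omega^\eps\in L^\infty((0,T)\times\D)\cap C([0,T];L^2)$, with $\psi^\eps$ given by the Dirichlet problem, that has a bounded outflow trace $\omega^+$ such that
\begin{equation}\label{ren}
\frac d{dt}\int_\D b(\omega^\eps)=\int_\D\big(\p_tb+\{\psi^\eps,b\}\big)(\omega^\eps)+\int_0^1\p_z\Psi^-\,b(\omega^-)\big|_{x=0}\,dz-\int_0^1\p_z\Psi^+\,b(\omega^+)\big|_{x=L}\,dz
\end{equation}
in $\mathcal D'(0,T)$, for every $C^1$ function $b(t,x,z,\omega)$. The derivatives of $b$ are taken at fixed $\omega$.
\end{definition}

This is the usual renormalized formulation, and classical solutions satisfy it. For the existence and trace theory, which we do not use, see \cite{Yud,Boy,BrS}.

\section{Approximate Solutions}

In this section we rewrite \eqref{sys} as a quasilinear system in $(t,x)$ with values in a Hilbert space, and estimate an implicit scheme for it. The rigid lid is treated at the same time. In that case $H=1$ and $q=q^a(t)$ are given, and the $q$ and $H$ components of all vectors and equations are deleted.

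\subsection{The semi-Lagrangian system}
A \emph{state} is a collection $U=(\eta,\omega,q,H)$, one for each layer. Here $\eta$ and $\omega$ are functions of a label $r\in[0,1]$, with $\eta(0)=0$, $\eta(1)=H$ and $\eta_r:=\p_r\eta>0$. A state determines the profile $u$ through $u'\circ\eta=\omega$ and $\int_0^Hu=q$. The function $\uu=u\circ\eta$ is
\begin{equation}\label{u}
\uu(r)=\frac qH+\frac1H\int_0^1\eta\,\omega\,\eta_r-\int_r^1\omega\,\eta_r,\qquad u_*=\uu(1).
\end{equation}

Let $\Hc=(L^2(0,1)^2\times\R^2)^N$, with norm $|\cdot|$. For $Y=(Y^\eta,Y^\omega,Y^q,Y^H)\in\Hc$, define $\theta$ and $\varphi$ by
\[
\theta\circ\eta=Y^\omega-\frac{\omega_r}{\eta_r}Y^\eta,\qquad\varphi''=\theta,\qquad\varphi(0)=0,\qquad\varphi_*=Y^q-u_*Y^H.
\]
With $\Theta=\eta_rY^\omega-\omega_rY^\eta$, Green's formula gives
\begin{equation}\label{phi}
\varphi\circ\eta=\frac\eta H\,(Y^q-u_*Y^H)-\frac{H-\eta}H\int_0^r\eta\,\Theta-\frac\eta H\int_r^1(H-\eta)\,\Theta .
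\end{equation}
Set
\begin{equation}\label{calA}
\Ac(U)Y=\Big(\uu Y^\eta+\varphi\circ\eta,\ \ \uu Y^\omega,\ \ 2u_*Y^q-u_*^2Y^H-2\!\int_0^1\!\omega\,(\varphi\circ\eta)\,\eta_r+H\,(GY^H),\ \ Y^q\Big).
\end{equation}
The third component equals $2\int_0^Hu\varphi'\,dz+u_*^2Y^H+H(GY^H)$. We consider the system
\begin{equation}\label{SL}
\p_tU+\Ac(U)\p_xU=0 .
\end{equation}
For $Y=\p_xU$ one has $\theta=\p_{xz}u$ and $\varphi=-w$. The first component of \eqref{SL} thus says that the curves $z=\eta(t,x,r)$ are material. Given this, the second is the $z$-derivative of \eqref{mom}. The fourth is conservation of mass, and given this, the third is the vertical integral of \eqref{mom}. So \eqref{SL} is equivalent to \eqref{sys} together with a choice of material labels. Under a rigid lid it is equivalent to \eqref{lid} in the same way.

Under \eqref{ray} we have $\omega_r/\eta_r=u''\circ\eta\ne0$, so $JY:=((\varphi',Y^H),Y^\omega)$ is an isomorphism from $\Hc$ onto $\mathcal E\times L^2(0,1)^N$. Comparing the components $\theta$, $y$ and $h$ in \eqref{A} and \eqref{calA} gives
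\begin{equation}\label{conj}
J\Ac(U)J^{-1}=\Ab\oplus\uu .
\end{equation}
We call $Y$ \emph{tangent} if $Y^\eta(0)=0$ and $Y^\eta(1)=Y^H$. The vector $Z=\Ac(U)Y$ satisfies
\begin{equation}\label{tang}
Z^\eta(0)=\uu(0)Y^\eta(0),\qquad Z^\eta(1)-Z^H=u_*\big(Y^\eta(1)-Y^H\big).
\end{equation}

Fix a small $\tau>0$ and let $0<T\le\tau$. We write $\|Y\|_k$ for the $H^k$ norm on $(-\tau,T)\times(0,L)\times(0,1)$, the scalar components being constant in $r$. The constants in the Sobolev inequalities do not depend on $T$. If $Y$ vanishes for $t\le0$, then
\begin{equation}\label{poin}
\|Y\|_{k-1}\lesssim T\|Y\|_k .
\end{equation}

\begin{lemma}\label{lem:com}
Let $U$ take values in the set of states, with $\|U\|_s\le A$ and $H_j\ge1/A$. The following hold with constants that depend on $A$.
\begin{enumerate}
\item $\|\uu\|_s\lesssim1$, $\ \|\Ac(U)Y\|_s\lesssim\|Y\|_s$, and $\|\p_r(\varphi\circ\eta)\|_k\lesssim\|Y\|_k$ for $k\in\{s-2,s-1\}$.
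\item If $k\in\{s-1,s\}$ and $|\beta|\le k$, then $\|[\p^\beta,\uu]Y\|_0\lesssim\|Y\|_{k-1}$. If $\p^\beta$ involves only $t$ and $x$, then also $\|[\p^\beta,\Ac(U)]Y\|_0\lesssim\|Y\|_{k-1}$.
\end{enumerate}
Moreover, at a fixed $(t,x)$, any two states $U,\tilde U$ bounded by $A$ in $W^{1,\infty}(0,1)$, with thicknesses at least $1/A$, satisfy
\begin{equation}\label{lip}
|(\Ac(U)-\Ac(\tilde U))Y|\lesssim|U-\tilde U|\,\|Y\|_{W^{1,\infty}(0,1)} .
\end{equation}
\end{lemma}

\begin{proof}
The expressions \eqref{u}--\eqref{calA} are built by products and $r$-integrations from $Y$, from $\eta,\omega,q,H,1/H\in H^s$, and from $\eta_r,\omega_r\in H^{s-1}$. The last two factors occur only under an integral.

Apply a derivative $\p^\beta$ in $(t,x)$ of order at most $s$, and use Leibniz' rule. Since $s\ge5$, at most one factor receives more than $s-3$ derivatives. We put that factor in $L^2$ and the others in $L^\infty$, using $H^2\subset L^\infty$. For the case $k=s-1$ of (2), we put the factor $Y$ in $L^2$ if it receives at least two derivatives, and in $L^\infty$ otherwise.

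This bounds every term except those in which $s$ derivatives fall on $\eta_r$ or $\omega_r$. In these we integrate by parts in $r$, noting that the remaining factors are Lipschitz in $r$. For $\eta_r$, the boundary terms at $0$, $r$ and $1$ contain $0$, $\p^\beta\eta(r)$ and $\p^\beta H$ respectively, and so lie in $L^2$. The factor $\omega_r$ occurs only in \eqref{phi}. There the boundary terms at $0$ and $1$ vanish because of the weights $\eta$ and $H-\eta$, and the two terms at $r$ cancel.

For derivatives that include $\p_r$, we use $\p_r\uu=\omega\eta_r$ and
\[
\p_r(\varphi\circ\eta)=\frac{\eta_r}H\Big(Y^q-u_*Y^H+\int_0^r\eta\,\Theta-\int_r^1(H-\eta)\,\Theta\Big).
\]
The spaces $H^{s-2}$ and $H^{s-1}$ are algebras on which $r$-integration is bounded. This gives (1), and then the commutator bound for $\uu$ by the same distribution of derivatives as above.

For \eqref{lip}, differentiate along the segment from $\tilde U$ to $U$. Then integrate by parts as before, with the tangent vector $U-\tilde U$ in place of $\p^\beta U$.
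\end{proof}

\subsection{The modified system}
In the variables $(x,\sigma)$, particles move with velocity $(\hat u,\hat w)$, where
\[
\hat w=\frac1H\Big(\sigma\p_xq-\p_x\int_0^\sigma H\hat u\Big)
\]
vanishes at $\sigma=0,1$. Extend $(\hat u^a,H^a)$ in $C^{s+2}$ to negative times and slightly beyond $[0,L]$. Let $\sigma=\zeta(t,x,r)$ be the image of the line $\sigma=r$ under the flow of $(\hat u^a,\hat w^a)$. For $|t|\le\tau$ we have $\zeta\in C^{s+1}$ and $\p_r\zeta>0$.

A profile $(\hat u,H)$ \emph{labelled by $\zeta$} is the state with $\eta=H\zeta$, $\omega=H^{-1}(\p_\sigma\hat u)\circ\zeta$ and $q=H\int_0^1\hat u$. Let $U^a\in C^{s+1}$ be $(\hat u^a,H^a)$ labelled by $\zeta$, and put
\[
f:=-\mathbf 1_{t>0}\,\big(\p_tU^a+\Ac(U^a)\p_xU^a\big).
\]
The equation for $\zeta$ gives $f^\eta=\zeta f^H$, so $f$ is tangent. The other components are linear in the residual of \eqref{sys} and its $z$-derivative. Hence $f\in H^s$ by Definition \ref{def:comp}.

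For small $\alpha\in\R^{n_0}$, let $\Gamma(t,\alpha)$ be the profile $(\hat u^a,H^a)(t,0)+\sum_l\alpha_lk^l$ labelled by $\zeta(t,0,\cdot)$. It is $C^{s+1}$ in $(t,r)$ and smooth in $\alpha$. Write
\[
\Gamma(t,\alpha)=U^a(t,0)+B(t)\alpha+R(t,\alpha),\qquad R=O(|\alpha|^2).
\]
Both $B\alpha$ and $R$ are tangent. The $\mathcal E$-component of $JB(0)\alpha$ is the perturbation $\sum_l\alpha_lk^l$. We abbreviate $M(Y^q,Y^H)$ to $MY$, and look for $U=U^a+V$ with
\begin{equation}\label{mod}
\begin{gathered}
\p_tV+\Ac(U)\p_xV=f-\big(\Ac(U)-\Ac(U^a)\big)\p_xU^a,\\
V|_{x=0}=B\alpha+R(t,\alpha),\qquad MV|_{x=L}=0,\qquad V=0,\ \alpha=0\ \text{ for }t\le0 .
\end{gathered}
\end{equation}
For $t>0$, a solution of \eqref{mod} solves \eqref{SL} and \eqref{bc}.

We say that $U$ is \emph{$\kappa$-close} if $\|U(t,x)-U^a(0,x)\|_{W^{1,\infty}(0,1)}\le\kappa$ for all $(t,x)$. Let $D_\delta Y=(Y(t)-Y(t-\delta))/\delta$ for $\delta>0$, and $D_0=\p_t$.

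\begin{lemma}\label{lem:L2}
If $\kappa$ and $\tau$ are small, there is a constant $C_0$ with the following property. Let $U$ be $\kappa$-close, and let $U$ and $\p_rU$ be Lipschitz in $(t,x)$ with constant $A$. Let $Y\in H^1_{t,x}(\Hc)$ vanish for $t\le0$ and satisfy
\[
D_\delta Y+\Ac(U)\p_xY=F,\qquad Y|_{x=0}=B\alpha+g,\qquad MY|_{x=L}=0 .
\]
Then, for $0\le\delta\le T\le T_0(A)$,
\begin{equation}\label{L2}
T^{-1/2}\|Y\|_0+\|\alpha\|_{L^2}\le C_0\big(T^{1/2}\|F\|_0+\|g\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
\step{The symmetrizer:} Cover $[0,L]$ by finitely many intervals, on each of which one constant $c$ works in \eqref{ray} for all $\kappa$-close states. Combine the corresponding forms $S(\varphi',Y^H)$ by a partition of unity, and add $\sum_j\int|Y^\omega|^2dr$. By Lemma \ref{lem:S} and \eqref{conj}, this gives a uniformly coercive form $\Sc$ on $\Hc$ for which $\Ac$ is self-adjoint. Written in the variable $r$, both $\Sc$ and $\Ac$ are Lipschitz in $(t,x)$ in operator norm.

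Near the ends $\Ac$ is invertible by Lemma \ref{lem:spec}. Its Riesz projector $\Pi$ onto the negative spectrum is therefore Lipschitz there. Near the ends we replace $\Sc(Y)$ by $\Sc(Y-\Pi Y)+\vartheta(x)\Sc(\Pi Y)$, where $\vartheta>0$ is smooth and equals $1$ away from the ends. The new form, still called $\Sc$, has the same properties.

\step{The boundary flux:} At either end,
\[
c_1|Y-\Pi Y|^2-C_1\vartheta|\Pi Y|^2\le\Sc(\Ac Y,Y)\le C_1|Y-\Pi Y|^2-c_1\vartheta|\Pi Y|^2,
\]
with $c_1,C_1>0$ independent of $\vartheta$. For small $\kappa$ and $\tau$, admissibility implies that $\Pi B$ is uniformly injective at $x=0$. So $|Y|+|\alpha|\lesssim|\Pi Y|+|g|$ there. Taking $\vartheta(0)$ large, we get $\Sc(\Ac Y,Y)\le-|\alpha|^2+C|g|^2$ at $x=0$.

At $x=L$, admissibility gives $|\Pi Y|\lesssim|M\Pi Y|\lesssim|Y-\Pi Y|$. Taking $\vartheta(L)$ small, we get $\Sc(\Ac Y,Y)\ge0$ at $x=L$.

\step{Combining the estimates:} Let $E(t)=\int_0^L\Sc(Y)\,dx$. Positivity of $\Sc$ gives
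\[
2\Sc(D_\delta Y,Y)\ge D_\delta[\Sc(Y)]-C_A|Y(t-\delta)|^2.
\]
Pairing the equation with $2Y$ and integrating in $x$, we obtain
\begin{equation}\label{en}
D_\delta E+|\alpha|^2\le C_A\big(E(t)+E(t-\delta)\big)+CE^{1/2}\|F(t)\|_{L^2_x\Hc}+C|g|^2 .
\end{equation}
Multiply by $e^{-t/T}$ and integrate over $t<T$. For $\delta\le T$ we have $\int e^{-t/T}D_\delta E\ge\frac1{2T}\int e^{-t/T}E$. This absorbs the terms with $C_A$ when $T$ is small, and Young's inequality gives \eqref{L2}.
\end{proof}

\subsection{The approximation scheme}
Until the end of this section we make two extra assumptions, which are removed in Section \ref{sec:pf}.
\begin{itemize}
\item[(H1)] The initial data are a noncritical through-flow at every $x\in[0,L]$.
\item[(H2)] $U^a$, $\Gamma$ and $f$ are $C^\infty$. Here $f$ may be any tangent function that vanishes for $t\le0$.
\end{itemize}
By (H1), $n_0=n_L=:n$. Also, for $\kappa$-close $U$, the operator $\Ac(U)$ is uniformly invertible and $\uu$ is bounded below. For $\delta>0$, put $U_\delta(t)=U^a(t)+V(t-\delta)$ and consider
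\begin{equation}\label{sch}
\begin{gathered}
D_\delta V+\Ac(U_\delta)\p_xV=f_\delta:=f-\big(\Ac(U_\delta)-\Ac(U^a)\big)\p_xU^a,\\
V|_{x=0}=B\alpha+g_\delta,\quad g_\delta:=R(t,\alpha(t-\delta)),\qquad MV|_{x=L}=0,
\end{gathered}
\end{equation}
with $V=0$ and $\alpha=0$ for $t\le0$. Time remains a continuous variable. The scheme is linear in $V(t)$ and $\alpha(t)$, and it keeps the symmetric structure of $\Ac$.

\subsection{Uniform estimates}
Let $\Nc_T=\|V\|_s+\|\alpha\|_{H^s(-\tau,T)}$.

\begin{proposition}\label{prop:unif}
There is $T_1>0$ such that, for every $\delta\le T_1/2$, the scheme \eqref{sch} has a smooth tangent solution for $t\le T_1/2$ with $\Nc_{T_1/2}\le1$. The time $T_1$ depends only on the $C^{s+1}$ norms of $U^a$ and $\Gamma$, on $\|f\|_s$, and on the margins in \eqref{ray}, (H1) and Definition \ref{def:adm}.
\end{proposition}

\begin{proof}
We argue by induction on $T=\delta,2\delta,\dots\le T_1$. Suppose that a smooth tangent solution exists for $t\le T-\delta$, with $\Nc_{T-\delta}\le1$. This is trivial when $T=\delta$.

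Then $\|U_\delta\|_s\lesssim1$. By \eqref{poin} and $H^{s-1}\subset C^2$, the state $U_\delta$ is $\kappa$-close if $T_1$ is small. Lemma \ref{lem:com} gives $\|f_\delta\|_s\lesssim1$. Since $R$ is quadratic in $\alpha$,
\[
\|g_\delta\|_{H^s}\lesssim\|\alpha(\cdot-\delta)\|_{L^\infty}\|\alpha(\cdot-\delta)\|_{H^s}\lesssim T .
\]

\step{Solvability:} For each $t\le T$, the equation in \eqref{sch} is a linear ordinary differential equation in $x$, with bounded operator coefficients on $\Hc$. Its value at $x=0$ depends on $\alpha(t)\in\R^n$, and $n$ conditions are imposed at $x=L$. This is a square linear system for $\alpha(t)$. For its homogeneous version, the computation leading to \eqref{en} gives $2E/\delta+|\alpha|^2\le C_AE$, so $\alpha=0$ when $\delta$ is small. Hence there is a unique solution, and it is smooth in $(t,x)$.

The $\eta$ and $\omega$ components solve scalar equations in $x$ for each $r$, and the source $\varphi\circ\eta$ is one $r$-derivative smoother than $V$. So $V$ is also smooth in $r$. By \eqref{tang}, $V^\eta(0)$ and $V^\eta(1)-V^H$ solve homogeneous scalar equations with zero data, so $V$ is tangent. In particular $\Nc:=\Nc_T$ is finite.

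\step{Estimate of $\p_t^kV$ for $k\le s$:} Apply Lemma \ref{lem:L2} to $Y=\p_t^kV$, with
\[
F=\p_t^kf_\delta-[\p_t^k,\Ac(U_\delta)]\p_xV,\qquad g=\p_t^kg_\delta+[\p_t^k,B]\alpha .
\]
Lemma \ref{lem:com} gives $\|F\|_0\lesssim1+\Nc$. Also $\|g\|_{L^2}\lesssim T+\|\alpha\|_{H^{s-1}}\lesssim T(1+\Nc)$. Therefore
\begin{equation}\label{e1}
\|\p_t^kV\|_0+\|\p_t^k\alpha\|_{L^2}\lesssim T^{1/2}(1+\Nc).
\end{equation}

\step{Estimate of $\p_t^k\p_r^lV$ for $l\ge1$ and $k+l\le s$:} Let $Y$ be the $\eta$ or $\omega$ component of this derivative, and let $\p^\beta=\p_t^k\p_r^l$. Then $D_\delta Y+\uu\p_xY=F$, where $F$ is the corresponding component of
\[
\p^\beta\big(f_\delta-(\varphi\circ\eta,0)\big)-[\p^\beta,\uu]\p_xV
\]
and $\varphi$ is computed from $\p_xV$. By Lemma \ref{lem:com}, $\|F\|_0\lesssim1+\Nc$. By the boundary condition, $\|Y|_{x=0}\|_{L^2}\lesssim1+\Nc$. Since $\uu>0$, the scalar version of \eqref{en} yields
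\begin{equation}\label{e2}
\|Y\|_0\lesssim T\|F\|_0+T^{1/2}\|Y|_{x=0}\|_{L^2}\lesssim T^{1/2}(1+\Nc).
\end{equation}

\step{Estimate of the $x$-derivatives:} Let $|\beta|\le s-1$. If $\p^\beta$ does not contain $\p_r$, then
\[
\Ac(U_\delta)\p^\beta\p_xV=\p^\beta f_\delta-D_\delta\p^\beta V-[\p^\beta,\Ac(U_\delta)]\p_xV .
\]
If it does, we use the scalar equations for $\uu\,\p^\beta\p_xV$ instead. In both cases we apply Lemma \ref{lem:com} with $k=s-1$ in (2) and $k=s-2$ in (1). Since $f_\delta$ vanishes for $t\le0$ and $\|D_\delta Y\|_0\le\|\p_tY\|_0$, we obtain from \eqref{poin}
\[
\|\p^\beta\p_xV\|_0\lesssim\|\p^\beta\p_tV\|_0+\|f_\delta\|_{s-1}+\|V\|_{s-1}\lesssim\|\p^\beta\p_tV\|_0+T(1+\Nc).
\]

\step{Combining the estimates:} Starting from \eqref{e1} and \eqref{e2}, induction on the number of $x$-derivatives gives $\Nc\le CT^{1/2}(1+\Nc)$. Hence $\Nc\le1$ if $T_1$ is small, which closes the induction on $T$.
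\end{proof}

\section{Uniqueness}

In this section (H1) and (H2) are not assumed.

\begin{proposition}\label{prop:uniq}
Let $\kappa$ and $\tau$ be small.
\begin{enumerate}
\item There is $c_*$ with the following property. Two $\kappa$-close $W^{2,\infty}$ solutions of \eqref{SL} on $[0,T]\times[x_1,x_2]$ with the same initial values agree for $x_1+c_*t\le x\le x_2-c_*t$.
\item Let $(V,\alpha)$ solve \eqref{mod} on $[0,T]$, with $U=U^a+V\in W^{2,\infty}$ $\kappa$-close and $|\alpha|\le\kappa$. Then every $C^3$ solution of \eqref{sys}, \eqref{bc} on $[0,T]$ with the same data is the solution described by $U$. The same holds for \eqref{lid}.
\end{enumerate}
\end{proposition}

\begin{proof}
The difference $Y=U-\tilde U$ of two solutions of \eqref{SL} satisfies
\begin{equation}\label{diff}
\p_tY+\Ac(U)\p_xY=F:=-\big(\Ac(U)-\Ac(\tilde U)\big)\p_x\tilde U,
\end{equation}
and $|F|\le C'|Y|$ by \eqref{lip}. For (1), choose $c_*$ such that $|\Sc(\Ac Y,Y)|\le c_*\Sc(Y)$. Integrate the energy identity over the trapezoid, and apply Gr\"onwall's lemma.

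For (2), let $[0,t_0]$ be the largest interval on which the two solutions agree, and suppose that $t_0<T$. For $t$ slightly larger than $t_0$, the second solution is a through-flow at both ends, and its velocity $(\hat u,\hat w)$ is $C^2$. Transport by this velocity the labels of $U$ at $t=t_0$ and at $x=0$.

The two velocity fields coincide at $t_0$. So the new label function is $C^1$ across the surface issued from $\{t=t_0,\ x=0\}$, and it is piecewise $C^2$. We obtain a $W^{2,\infty}$ solution $\tilde U$ of \eqref{SL}, with $\tilde U(t_0)=U(t_0)$ and $\tilde U|_{x=0}=\Gamma(t,\tilde\alpha)$.

Then $MY|_{x=L}=0$ and $Y|_{x=0}=B(\alpha-\tilde\alpha)+g$, where $|g|\le C\kappa|\alpha-\tilde\alpha|$ for $t$ near $t_0$. Apply Lemma \ref{lem:L2} with $\delta=0$ to \eqref{diff} on $[t_0,t_0+T']$. Since $C_0$ does not depend on the second solution, the term with $g$ is absorbed when $\kappa$ is small. The term with $F$ is absorbed when $T'$ is small. Hence $Y=0$ on this interval, which contradicts the choice of $t_0$.
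\end{proof}

\section{Proof of Theorem \ref{thm:wp}}\label{sec:pf}

The existence of admissible pairs was shown after Definition \ref{def:adm}.

\subsection{Step 1: Noncritical through-flows}
Assume (H1) and (H2). By Proposition \ref{prop:unif}, a subsequence of the solutions of \eqref{sch} converges as $\delta\to0$, weakly in $H^s$ and strongly in $H^{s-1}$. The delayed functions have the same limit. This limit solves \eqref{mod} on an interval $[0,T]$, with $\Nc_T\le1$.

To remove (H2), mollify $\hat u^a$, $H^a$ and $\zeta$, keeping $\zeta=r$ at $r=0,1$, and build $U^a$ and $\Gamma$ from the mollified functions. Shift $f^\omega$, $f^q$ and $f^H$ slightly forward in time, mollify them, and set $f^\eta=\zeta f^H$. The norms in Proposition \ref{prop:unif} stay bounded, so the same compactness argument solves \eqref{mod} for the original data.

\subsection{Step 2: General flows by localization}
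Choose $d\in(0,L/8)$ such that (H1) holds on $[0,3d]$ and on $[L-3d,L]$. On each of these intervals, keep the given condition at the physical end. At the artificial end, impose any admissible condition, with data taken from $(\hat u^a,H^a)$. Step 1 gives a solution on each interval.

For the interior, note that the equations and \eqref{ray} are invariant under the change
\[
(u,H)(t,x)\mapsto(u+\gamma,H)(t,x-\gamma t).
\]
When $\gamma$ is large, the transformed data satisfy (H1) with $n=0$. Apply Step 1 on $[d/2,L-d/2]$, with inflow data taken from the transformed pair $(\hat u^a,H^a)$, and transform back. For small $T$ this gives a solution of \eqref{SL} on $[0,T]\times[d,L-d]$.

All three solutions have the initial labels $\zeta=r$. By Proposition \ref{prop:uniq}(1), for small $T$ they agree on the overlaps near $x=2d$ and $x=L-2d$. They therefore glue to an $H^s$ solution of \eqref{mod} on $[0,T]\times[0,L]$. After decreasing $T$, this solution is $\kappa$-close and has $|\alpha|\le\kappa$.

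\subsection{Step 3: Return to the original variables}
The map $(t,x,r)\mapsto(t,x,\eta/H)$ is an $H^s$ diffeomorphism of the box. Since $s>5/2$, its inverse is $H^s$, and composition with that inverse preserves $H^s$ \cite{BB}. Hence $\p_\sigma\hat u$, $q$ and $H$ are in $H^s$, and so is $\hat u$. In particular the solution is $C^3$, and it is unique by Proposition \ref{prop:uniq}(2).

The time $T$ and the $H^s$ bound are uniform for compatible data in a small neighborhood of the given data. By compactness and uniqueness, $(\hat u,\p_\sigma\hat u,H)$ depends continuously on the data in $H^{s-1}$. \qed

\section{Proof of Theorem \ref{thm:lim}}

In this section $\|\cdot\|$ is the norm of $L^2(\D)$. We use repeatedly that $\|\p_z\phi\|\ge\pi\|\phi\|$ when $\phi$ vanishes at $z=0,1$.

\subsection{Step 1: The reference flow}
By \eqref{arn} there is a smooth function $k(x)\le0$, with $k(0)=k(L)=0$, such that
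\[
u-k>0,\qquad\frac{\p_z\omega}{u-k}>-\pi^2\qquad\text{on }[0,T]\times\overline\D .
\]
It suffices to take $k$ very negative outside small neighborhoods of the ends. The function $\xi=\psi-kz$ is then increasing in $z$. So $\omega=F(t,x,\xi)$ for a function $F$ with $F_\xi=\p_z\omega/(u-k)$, where subscripts on $F$ denote partial derivatives. By \eqref{eff}, $F(t,0,\cdot)=F^-(t,\cdot)$ on $[0,Q(t)]$.

Extend $F_\xi$ to all $\xi\in\R$ as a $C^1$ function, equal to a fixed constant for large $|\xi|$, with values in a compact subset of $(0,\infty)$ or of $(-\pi^2,0)$. Extend $F$ by integration. Then $F_t$, $F_x$ and $F_\xi$ are bounded, and Lipschitz in $\xi$. The inverse function $\Xi(t,x,\cdot)=F(t,x,\cdot)^{-1}$ has the same properties.

Let $\tilde\psi$ solve
\begin{equation}\label{ref}
\Delta_\eps\tilde\psi=F(t,x,\tilde\xi)=:\tilde\omega,\qquad\tilde\xi:=\tilde\psi-kz,
\end{equation}
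with the Dirichlet data of \eqref{euler}. Since $\inf F_\xi>-\pi^2$, this is the Euler--Lagrange equation of a strictly convex coercive functional, so the solution exists and is unique. After subtracting the lifting $(1-x/L)\Psi^-+(x/L)\Psi^+$, odd reflection in the sides of $\D$ gives $W^{2,p}$ regularity for all $p<\infty$. The implicit function theorem then gives $\tilde\psi\in C^1([0,T];W^{2,p})$. Note that
\begin{equation}\label{infl}
\tilde\omega|_{x=0}=F^-(t,\Psi^-)=\omega^- .
\end{equation}

\begin{lemma}\label{lem:res}
Let $\chi=\tilde\psi-\psi$ and $\mathcal R=\p_t\tilde\omega+\{\tilde\psi,\tilde\omega\}$. Then
\[
\|\nabla_\eps\chi\|+\|\tilde\omega-\omega\|+\|\mathcal R\|\lesssim\sqrt\eps\qquad\text{on }[0,T].
\]
\end{lemma}

\begin{proof}
With $a=\int_0^1F_\xi(t,x,\xi+\nu\chi)\,d\nu$, we have
\begin{equation}\label{chi}
\Delta_\eps\chi-a\chi=-\eps^2\p_{xx}\psi,\qquad\chi|_{z=0,1}=0 .
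\end{equation}
The form $\int_0^1(|\p_z\chi|^2+a\chi^2)\,dz$ is coercive for each $x$. The end values $\Psi^\pm-\psi$ of $\chi$ can be lifted by multiplying them by cut-off functions of $x/\eps$ and $(L-x)/\eps$. This gives a function $l$, vanishing at $z=0,1$, with $\|\nabla_\eps l\|+\|\nabla_\eps\p_tl\|\lesssim\sqrt\eps$. Testing \eqref{chi} with $\chi-l$ yields $\|\chi\|+\|\nabla_\eps\chi\|\lesssim\sqrt\eps$. In particular $\|\tilde\omega-\omega\|\lesssim\sqrt\eps$.

Differentiating \eqref{ref} in $t$ gives
\[
\Delta_\eps\p_t\chi-F_\xi(t,x,\tilde\xi)\,\p_t\chi=O(|\chi|+\eps^2).
\]
The same argument yields $\|\p_t\chi\|\lesssim\sqrt\eps$.

Next, test \eqref{chi} with $k^2\chi$, which vanishes on $\p\D$. We get
\[
\|k\nabla_\eps\chi\|^2\lesssim\eps\|\chi\|\,\|k\nabla_\eps\chi\|+\eps^2\|k\chi\|,
\]
and hence $\|k\p_x\chi\|\lesssim\|\chi\|+\eps\lesssim\sqrt\eps$. Finally,
\begin{equation}\label{R}
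\mathcal R=F_t+F_x\p_z\tilde\psi+F_\xi\big(\p_t\tilde\xi+\{\tilde\psi,\tilde\xi\}\big),\qquad\{\tilde\psi,\tilde\xi\}=k\,\p_x\tilde\psi-z(\p_xk)\,\p_z\tilde\psi .
\end{equation}
The same expression with $\psi$ in place of $\tilde\psi$ equals $\p_t\omega+\{\psi,\omega\}=0$. Therefore
\[
|\mathcal R|\lesssim|\chi|+|\p_t\chi|+|\p_z\chi|+|k\p_x\chi|.\qedhere
\]
\end{proof}

\subsection{Step 2: The relative entropy}
Let $A'=\max(A,\|\omega^-\|_{L^\infty})$. Taking $b=(|\omega|-A')_+^2$ in \eqref{ren} shows that $|\omega^\eps|\le A'$. Subtract from $\psi^\eps$ the lifting used after \eqref{ref}. The difference is bounded by a multiple of $z(1-z)$, by the maximum principle. After odd reflection, the interior gradient estimate in the variables $(x/\eps,z)$ gives
\begin{equation}\label{ubd}
\|\p_z\psi^\eps\|_{L^\infty}\lesssim1 .
\end{equation}

Put $\phi=\psi^\eps-\tilde\psi\in H^2\cap H^1_0$ and $\theta=\omega^\eps-\tilde\omega=\Delta_\eps\phi$. Let $\varsigma=\pm1$ be the sign of $F_\xi$, and define
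\[
b(t,x,z,\omega)=\int_{\tilde\omega}^{\omega}\big(\Xi(t,x,\nu)-\tilde\xi\big)\,d\nu,\qquad E=\varsigma\Big(\int_\D b(\omega^\eps)+\frac12\|\nabla_\eps\phi\|^2\Big).
\]
Since $\Xi(t,x,\tilde\omega)=\tilde\xi$, we have $\varsigma b\ge0$ and
\[
\frac{\theta^2}{2\sup|F_\xi|}\le\varsigma\, b(\omega^\eps)\le\frac{\theta^2}{2\inf|F_\xi|}.
\]
Also $\|\nabla_\eps\phi\|\le\|\theta\|/\pi$. When $\varsigma=-1$ we have $\sup|F_\xi|<\pi^2$. So in both cases $E$ is equivalent to $\|\theta\|^2$, uniformly in $\eps$.

\step{Estimate of the Casimir term:} At $\omega=\omega^\eps$,
\[
\p_tb+\{\psi^\eps,b\}=\int_{\tilde\omega}^{\omega^\eps}\big(\Xi_t+\p_z\psi^\eps\,\Xi_x\big)d\nu-\theta\big(\p_t\tilde\xi+\{\psi^\eps,\tilde\xi\}\big).
\]
By \eqref{ubd}, we may evaluate the integrand at $\nu=\tilde\omega$ with an error $O(\theta^2)$. At that point $\Xi_t=-F_t/F_\xi$ and $\Xi_x=-F_x/F_\xi$. Writing $\psi^\eps=\tilde\psi+\phi$ and using \eqref{R}, we obtain
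\begin{equation}\label{cas}
\p_tb+\{\psi^\eps,b\}=-\theta\{\phi,\tilde\xi\}+O\big(|\theta\mathcal R|+|\theta\p_z\phi|+\theta^2\big).
\end{equation}
In \eqref{ren} the inflow term vanishes by \eqref{infl}. The outflow term, multiplied by $\varsigma$, is nonpositive.

\step{Estimate of the kinetic energy:} Since $\phi\in H^1_0$, $\p_t\theta\in L^\infty(0,T;H^{-1})$ and $\{\psi^\eps,\phi\}=\{\tilde\psi,\phi\}$,
\begin{equation}\label{kin}
\frac d{dt}\frac12\|\nabla_\eps\phi\|^2=-\int\omega^\eps\{\tilde\psi,\phi\}+\int\phi\,\p_t\tilde\omega=\int\theta\{\phi,\tilde\psi\}+\int\mathcal R\phi .
\end{equation}

\step{Combining the estimates:} The bracket terms in \eqref{cas} and \eqref{kin} add up to
\[
\int\theta\{\phi,kz\}=\int z(\p_xk)\,\theta\,\p_z\phi-\int k\,\theta\,\p_x\phi .
\]
The last integral appears to lose a factor $\eps^{-1}$. The Rayleigh cancellation removes this loss:
\[
\int k\,\Delta_\eps\phi\,\p_x\phi=\frac12\int\p_xk\,\big(|\p_z\phi|^2-\eps^2|\p_x\phi|^2\big).
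\]
There are no boundary terms, because $k=0$ at the ends and $\p_x\phi=0$ on the walls. Hence
\[
\frac{dE}{dt}\lesssim E+\|\mathcal R\|^2\lesssim E+\eps .
\]
By Lemma \ref{lem:res}, $E(0)\lesssim\eps+\|\omega^\eps(0)-\omega(0)\|^2$. Gr\"onwall's lemma and Lemma \ref{lem:res} now give the estimate in the theorem.

For sharpness, let $\phi_1=\psi^\eps-\psi$. At either end, the trace inequality gives
\[
\|\Psi^\pm-\psi\|^2_{L^2(0,1)}\lesssim\|\phi_1\|^2+\|\phi_1\|\,\|\p_x\phi_1\|\lesssim\eps^{-1}\|\nabla_\eps\phi_1\|^2 .
\]
If the left side is nonzero at some time, then $\|\nabla_\eps\phi_1\|\gtrsim\sqrt\eps$ at that time. \qed

\section{Concluding Remarks}

We have found open boundary conditions under which the nonlinear two-dimensional hydrostatic Euler equations are locally well posed in finite regularity. For one layer under a rigid lid, we have also derived such a condition from the Euler equations. Both results come from keeping the boundary flux of the Rayleigh-weighted energy.

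The hypothesis that the flow does not reverse at the ends cannot simply be dropped. For a $C^2$ solution of \eqref{lid} with $\p_{zz}u\ne0$, the equations for $u$ and $\p_zu$ give
\[
\p_tu-\frac{\p_zu\,\p_{tz}u}{\p_{zz}u}=-\p_xp\qquad\text{at every zero of }u .
\]
If $u(t,0,\cdot)$ changes sign twice, the left side takes the same value at both zeros. The velocity on the inflow part of that end then cannot be prescribed freely.

We do not treat reversal or critical flow at the ends, continuous stratification, or three dimensions. The data in Theorem \ref{thm:wp} are taken smoother than the solution, and we have not optimized this loss. We do not know whether the bound $-\pi^2$ in \eqref{arn} is needed for concave profiles.

\end{document}
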